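\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.25cm,right=2.25cm,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
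\newcommand{\rH}{\mathrm{H}}
\newcommand{\Sm}{\mathrm{RigSm}}
\newcommand{\Lmot}{\mathrm{L}_{\mathrm{mot}}}
\newcommand{\oo}{{\circ\circ}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\title{\textbf{\large MOREL'S CONNECTIVITY THEOREMS IN RIGID ANALYTIC GEOMETRY}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the stable and unstable connectivity theorems for Ayoub's $\B^1$-homotopy theory of rigid analytic varieties, over any non-archimedean field of residue characteristic zero. This yields the homotopy $t$-structure on rigid analytic motivic spectra. We also show that higher $\B^1$-homotopy sheaves, and more generally all strongly $\B^1$-invariant abelian sheaves, are strictly $\B^1$-invariant. The proofs rest on a presentation lemma at points of higher rank, which implies that $\B^1$-invariant Nisnevich sheaves of spectra are automatically overconvergent. We show that this last statement fails over every discretely valued field of positive residue characteristic.
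\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Morel's connectivity theorems state that, over a field, $\A^1$-localisation does not lower the connectivity of a sheaf of spectra or, at least when the field is perfect, of a sheaf of spaces \cite{Mor05,Mor12}. Together with the strict $\A^1$-invariance of homotopy sheaves, they are what makes Postnikov towers and obstruction theory available in motivic homotopy theory. They depend on the geometry of smooth varieties over a field, notably on Gabber's presentation lemma \cite{Gab94,CHK97}. Over a general base the stable statement is false \cite{Ayo06}, and the known substitutes allow a loss of connectivity governed by the dimension of the base \cite{SS18,Dru22,BK25}.

Ayoub \cite{Ayo15} constructed a motivic homotopy theory for rigid analytic varieties over a non-archimedean field $K$, in which the closed unit disc $\B^1$ replaces the affine line (see also \cite{AGV22}). Results of Morel type are available for several variants of this theory. Ayoub extended Voevodsky's theory of homotopy invariant presheaves with transfers, under an overconvergence hypothesis. Vezzani \cite{Vez18} compared rigid and overconvergent \'etale motives with rational coefficients. Scholze \cite{Sch24} studied ball-invariant sheaves for the arc-topology, which by construction only sees points of rank one. For the original theory, with the Nisnevich topology and without transfers, the connectivity theorems were to our knowledge not known over any field, including $\mathbb{C}(\!(t)\!)$.

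Our first result establishes them in residue characteristic zero. The valuation need not be discrete, and there is no other condition on the residue field. We write $\Sm_K$ for the category of smooth quasi-compact quasi-separated rigid analytic $K$-varieties, and $\Lmot$ for the localisation onto $\B^1$-invariant Nisnevich sheaves.

\begin{theoremintro}[Connectivity; see Theorem~\ref{thm:connectivity}]\label{intro:connectivity}
Let $K$ be a non-archimedean field of residue characteristic zero.
\begin{enumerate}
\item If $n\geqslant 0$ and $\sF$ is an $n$-connected Nisnevich sheaf of spaces on $\Sm_K$, then $\Lmot\sF$ is $n$-connected.
\item If $\sE$ is a connective Nisnevich sheaf of spectra on $\Sm_K$, then $\Lmot\sE$ is connective.
\end{enumerate}
\end{theoremintro}

Call a Nisnevich sheaf of groups $\sM$ \emph{strongly $\B^1$-invariant} if $\rH^i_{\mathrm{Nis}}(-,\sM)$ is $\B^1$-invariant for $i=0,1$. Call it \emph{strictly $\B^1$-invariant} if it is abelian and this holds for all $i$. Morel's structure theorems \cite{Mor12} take the following form.

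\begin{theoremintro}[See Theorem~\ref{thm:strict}]\label{intro:strict}
Let $K$ be a non-archimedean field of residue characteristic zero. Every strongly $\B^1$-invariant abelian sheaf on $\Sm_K$ is strictly $\B^1$-invariant, and its analytic and Nisnevich cohomologies agree. For every pointed $\B^1$-invariant Nisnevich sheaf of spaces, $\pi_1$ is strongly $\B^1$-invariant, and $\pi_n$ is strictly $\B^1$-invariant for $n\geqslant 2$.
\end{theoremintro}

\begin{corollaryintro}[See Corollary~\ref{cor:tstructure}]
Over such a field, truncation of Nisnevich sheaves defines $t$-structures on the $S^1$-stable category $\mathrm{RigSH}^{S^1}(K)$ and on the stable category $\mathrm{RigSH}(K)$, for which suspension spectra are connective. The heart of the former is the category of strictly $\B^1$-invariant sheaves.
\end{corollaryintro}

The difficulty comes from the points of higher rank of the adic space attached to a rigid variety. Such a point $x$ has a unique generisation $x^\circ$ of rank one. Dimension estimates are sharp at $x^\circ$, but at $x$ they lose one degree for each additional rank, as they do over a base scheme of positive dimension. A sheaf $\sF$ is called \emph{overconvergent} if $\sF_x\to\sF_{x^\circ}$ is an equivalence for all $x$. The analogue of Gersten's injectivity would be the injectivity of this map on homotopy groups. We prove more, namely that overconvergence is a consequence of the axioms.

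\begin{theoremintro}[See Theorem~\ref{thm:overconvergence}]\label{intro:overconvergence}
Let $K$ be a non-archimedean field of residue characteristic zero, and $\sE$ be a $\B^1$-invariant sheaf of spectra for the analytic topology on $\Sm_K$. Then $\sE$ satisfies Nisnevich descent if and only if it is overconvergent.
\end{theoremintro}

The hypothesis on the residue characteristic cannot be removed from Theorem~\ref{intro:overconvergence}. Even the injectivity statement fails over $\Q_p$.

\begin{theoremintro}[See Theorem~\ref{thm:failure}]\label{intro:failure}
Let $K$ be a complete discretely valued field of positive residue characteristic. There exist a $\B^1$-invariant Nisnevich sheaf of spectra $\sE$ on $\Sm_K$ and a point $x\in\B^1$ such that $\pi_0(\sE_x)\to\pi_0(\sE_{x^\circ})$ is not injective.
\end{theoremintro}

We do not know whether Theorems~\ref{intro:connectivity} and~\ref{intro:strict} hold in positive residue characteristic. Theorem~\ref{intro:failure} only shows that our method does not extend to that case.

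All the positive results above are deduced from the following geometric statement, which plays the role of Gabber's lemma. A \emph{pair} $(X,U)$ consists of an object $X$ of $\Sm_K$ and a quasi-compact open $U\subseteq X$. We call it a \emph{collar} if $\Lmot(X/U)$ is contractible.

\begin{theoremintro}[Presentation lemma; see Theorem~\ref{thm:presentation}]\label{intro:presentation}
Let $K$ be a non-archimedean field of residue characteristic zero, $(X,U)$ be a pair, and $x\in X$ be a point with $x^\circ\in U$. Then there is a pair $(Y,Y_0)$ of open subspaces of $(X,U)$, with $x\in Y$ and $x^\circ\in Y_0$, such that the inclusion $(Y,Y_0)\to(X,U)$ factors through a collar.
\end{theoremintro}

The basic collar is a closed annulus together with one of its boundary circles. The motivic equivalence between the two is due to Ayoub \cite{Ayo15}, and computations of this kind on semistable models appear in \cite{AIS17}. We do not use a model of $X$. We instead build the valued field of $x$ from a monomial subfield by completions and immediate extensions, in the manner of Kaplansky \cite{Kap42}. Resolution of singularities is only used over the residue field.

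\subsection*{Notation.}

A non-archimedean field $L$ is complete for a nontrivial real absolute value. Its valuation ring and maximal ideal are $L^\circ$ and $L^{\oo}$. We fix such a field $K$ and an element $0\neq\varpi\in K^{\oo}$. Rigid varieties are viewed as adic spaces over $\Spa(K,K^\circ)$ \cite{Hub96}, and the radii in inequalities defining open subspaces belong to $\sqrt{|K^\times|}$. The completed residue field of a point $x$ is $(\HH(x),\HH(x)^+)$. The generisations of $x$ form a finite chain ending with $x^\circ$, and morphisms commute with $x\mapsto x^\circ$.

The analytic topology on $\Sm_K$ is given by open covers. The Nisnevich topology is generated by these and by the generic fibres of Nisnevich covers of formal models \cite[\S1.4]{AGV22}. The stalk $\sF_x$ is always the colimit over the \emph{open} neighbourhoods of $x$. A \emph{motivic space} is a $\B^1$-invariant Nisnevich sheaf of spaces, and $\mathrm{RigSH}^{S^1}(K)$ is the $\infty$-category of $\B^1$-invariant Nisnevich sheaves of spectra. Quotients $X/U$ are formed in Nisnevich sheaves.

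\section{A presentation lemma at points of higher rank}\label{sec:presentation}

This section is devoted to Theorem~\ref{intro:presentation}. We first construct a supply of collars from smooth varieties over the residue field (Proposition~\ref{prop:collars}). We then show that every valued field over $K$ is approximated by collars (Proposition~\ref{prop:uniformisable}), and spread this out to a neighbourhood of the given point.

Throughout the section, $K$ has residue characteristic zero. In a henselian local $\Q$-algebra, every maximal subfield maps isomorphically onto the residue field. We fix such a coefficient field $k\subset K^\circ$. For a smooth $k$-scheme $S$ of finite type, let $S_K\in\Sm_K$ be the generic fibre of the $\varpi$-adic completion of $S\otimes_kK^\circ$. Restricting a Nisnevich sheaf along $S\mapsto S_K$ gives a Nisnevich sheaf on smooth $k$-schemes. This functor therefore sends elementary Nisnevich squares to pushout squares of Nisnevich sheaves, and these remain pushouts after base change.

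We will use two formal properties of collars. If $(Z,Z_0)$ is a collar and $P\in\Sm_K$, then $(Z\times P,Z_0\times P)$ is a collar, since its quotient is $(Z/Z_0)\wedge P_+$. If $(Z_1,Z_0)$ and $(Z_2,Z_1)$ are collars, then so is $(Z_2,Z_0)$, by the cofibre sequence $Z_1/Z_0\to Z_2/Z_0\to Z_2/Z_1$.

\begin{proposition}\label{prop:collars}
Let $(s_1,\dots,s_d)\colon S\to\A^d_k$ be a separated \'etale morphism of finite type, and $\rho<1$. For $1\leqslant i\leqslant e$, let $m_i\geqslant1$, $\pi_i\in K^\times$, and $u_i=w_i\prod_js_j^{n_{ij}}$ with $w_i\in\OO(S)^\times$ and $n_{ij}\in\Z$. For $0\leqslant j\leqslant d$, let $Z^{j}$ be the finite \'etale cover of
$$S_K\big(|s_1|,\dots,|s_j|\geqslant\rho,\ \ |s_{j+1}|=\dots=|s_d|=1\big)$$
defined by the equations $T_i^{m_i}=\pi_iu_i$. Then $(Z^d,Z^0)$ is a collar.
\end{proposition}

\begin{proof}
It suffices to show that each $(Z^j,Z^{j-1})$ is a collar. Put $s=s_j$ and $H=\{s=0\}\subseteq S$, so that $Z^{j-1}$ is the preimage of $(S\setminus H)_K$ in $Z^j$.

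We first reduce to the case $S=H\times\A^1$, using the construction from the proof of homotopy purity \cite[\S3.2]{MV99}. The scheme $H\times\A^1$ is \'etale over $\A^d$, with $s$ as the coordinate on $\A^1$. The locus $s=0$ in $S\times_{\A^d}(H\times\A^1)$ is $H\times_{\A^{d-1}}H$, in which the diagonal is open and closed. Removing the other components gives \'etale maps
$$S\xleftarrow{\ a\ }S'\xrightarrow{\ b\ }H\times\A^1$$
over $\A^d$, which are isomorphisms over $s=0$. Let $\bar w_i$ be the pullback of $w_i|_H$ to $H\times\A^1$. The unit $a^*w_i/b^*\bar w_i$ equals $1$ on $s=0$. We adjoin an $m_i$-th root of it and remove the components of $s=0$ on which this root is not $1$. The maps $a$ and $b$ keep the above properties, and the covers defined by $(S,w_i)$ and by $(H\times\A^1,\bar w_i)$ now have isomorphic pullbacks. By Nisnevich excision for $a$ and for $b$, these two data give the same quotient $Z^j/Z^{j-1}$. The assertion is local on $H$ by Mayer--Vietoris, so we may also take $H$ affine.

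Assume then that $S=H\times\A^1$ and that the $w_i$ come from $H$. Let $Q\subseteq H_K$ be the affinoid defined by the conditions on the coordinates other than $s$. Then $Z^j$ is the locus $\rho\leqslant|s|\leqslant1$ in the analytification over $Q$ of the algebra
$$A=\OO(Q)[s^{\pm1},T_1^{\pm1},\dots,T_e^{\pm1}]/(T_i^{m_i}-c_is^{n_{ij}})_i,\qquad c_i\in\OO(Q)^\times.$$
This algebra is graded by the group $\Lambda$ with generators $\deg s,\deg T_i$ and relations $m_i\deg T_i=n_{ij}\deg s$. Each graded piece is free of rank one over $\OO(Q)$, spanned by a unit. The group $\Lambda$ has rank one and $\deg s$ is not torsion. Choosing a splitting $\Lambda=\Lambda_{\mathrm{tors}}\oplus\Z$, we get $A=A'[w^{\pm1}]$ with $A'$ finite \'etale over $\OO(Q)$, and $s=cw^{-m}$ with $c\in A'^\times$ and $m\geqslant1$.

Let $Q'$ be the affinoid attached to $A'$. In $Q'\times\A^{1,\mathrm{an}}$, consider
$$D=\{|w|^m\leqslant|c|\}\quad\subseteq\quad D'=\{|w|^m\leqslant\rho^{-1}|c|\}.$$
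Then $D'=D\cup Z^j$ and $D\cap Z^j=Z^{j-1}$, so $Z^j/Z^{j-1}\simeq D'/D$. Multiplying $w$ by the coordinate of $\B^1$ contracts both $D$ and $D'$ onto the zero section $Q'$. Hence $D\to D'$ is a motivic equivalence.
\end{proof}

The next lemma is a weak form of Kiehl's tubular neighbourhood theorem \cite{Kie67}. It allows us to replace smooth affinoids by open subspaces of polydiscs.

\begin{lemma}\label{lem:retraction}
Let $X\subseteq\B^N$ be a smooth Zariski closed subspace. Then there are an affinoid open $X'\subseteq\B^N$ containing $X$ and a morphism $r\colon X'\to X$ which is the identity on $X$.
\end{lemma}

\begin{proof}
Let $I=(g_1,\dots,g_m)\subseteq K\langle T_1,\dots,T_N\rangle$ be the ideal of $X$, and write $|g|=\max_i|g_i|$. By smoothness, $d\colon I/I^2\to\bigoplus_j\OO(X)\,dT_j$ has a left inverse $\lambda$. Choose $h_j\in I$ lifting $-\lambda(dT_j)$. Then $g_i+\sum_j(\partial_jg_i)h_j\in I^2$. By Taylor's formula there is a constant $C\geqslant1$ such that, at all classical points where $C|g|<1$,
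$$|h_j|\leqslant C|g|\qquad\text{and}\qquad|g(T+h)|\leqslant C|g|^2.$$
Take $X'=\{|g|\leqslant\delta\}$ with $C\delta<1$. The morphism $T\mapsto T+h$ maps $X'$ to itself and is the identity on $X$. Its iterates converge uniformly to the required $r$.
\end{proof}

We will also use that every quasi-compact open of $\B^N$ is stable under translation by $\epsilon\B^N$ for all sufficiently small $\epsilon\in K^\times$. Indeed, it is a finite union of rational subsets, and a rational subset is unchanged by a small perturbation of its defining functions. For the same reason, rational subsets of $\B^N$ can be defined by polynomials.

Now let $L$ be a non-archimedean field over $K$, and $L^+$ be a valuation ring of $L$ with $K^\circ\subseteq L^+\subseteq L^\circ$. In particular $L^{\oo}\subseteq L^+$. Write
$$\mathbf{x}=\big(\Spa(L,L^+),\ \Spa(L,L^\circ)\big).$$
A morphism from $\mathbf{x}$ to a pair $(X,U)$ is a $K$-morphism $\Spa(L,L^+)\to X$ sending the generic point into $U$.

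\begin{definition}\label{def:uniformisable}
A subfield $K\subseteq E\subseteq L$ is \emph{uniformisable} if, for every finite subset $\Sigma\subset E$, there exist a collar $(Z,Z_0)$ with $Z$ affinoid, a morphism $z\colon\mathbf{x}\to(Z,Z_0)$, and a $K$-algebra homomorphism $\psi\colon K[\Sigma]\to\OO(Z)$, such that $z^*\psi$ is the inclusion of $K[\Sigma]$ in $L$ and
$$\psi(\Sigma\cap L^+)\subseteq\OO^+(Z),\qquad\psi(\Sigma\cap L^\circ)|_{Z_0}\subseteq\OO^+(Z_0).$$
\end{definition}

If $a\in\Sigma$ and $|a|<1$, we can moreover arrange that $\psi(a)$ is topologically nilpotent, by adding $a^n/\varpi$ to $\Sigma$ for a large $n$.

\begin{lemma}\label{lem:monomial}
There is a uniformisable subfield of $L$ with the same value group and residue field as $(L,L^\circ)$.
\end{lemma}

\begin{proof}
Choose a coefficient field $\ell\subset L^\circ$ containing $k$. Then $V=\ell\cap L^+$ is a valuation ring of $\ell$ containing $k$, and $L^+=V+L^{\oo}$. Put $N=K^\times\ell^\times$. Choose elements $\theta_\alpha\in L^\times$ whose absolute values form a basis of $(|L^\times|/|K^\times|)\otimes\Q$. Let $M\subseteq L^\times$ be the group of elements having a positive power in the subgroup generated by $N$ and the $\theta_\alpha$.

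The map $M/N\to|L^\times|/|K^\times|$ is bijective. Surjectivity holds because $L^{\circ\times}=\ell^\times(1+L^{\oo})$ and $1+L^{\oo}$ is uniquely divisible. An element of the kernel is represented by some $a\in M\cap(1+L^{\oo})$. A power of $a$ lies in $N\cap(1+L^{\oo})=1+K^{\oo}$, so $a\in K$ by uniqueness of roots. Thus $K(M)$ has the right value group and residue field. We show that it is uniformisable.

Let $\Sigma\subset K(M)$ be finite; we may assume that $0\notin\Sigma$. Choose $t_1,\dots,t_n\in M$ such that $\Sigma\subset K(\ell,t_1,\dots,t_n)$ and such that the subgroup $\Delta\subseteq M/N$ which they generate is the direct sum of the cyclic groups $\langle t_i\rangle$. Number them so that $t_i$ has finite order $m_i$ for $i\leqslant e$ and infinite order for $i>e$. For $i\leqslant e$, write $t_i^{m_i}=\pi_iu_i$ with $\pi_i\in K^\times$ and $u_i\in\ell^\times$. Consider
$$R=(K\otimes_k\ell)[T_1^{\pm1},\dots,T_n^{\pm1}]/(T_i^{m_i}-\pi_iu_i)_{i\leqslant e}\longrightarrow L,\qquad T_i\mapsto t_i.$$
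Call \emph{term} an element $cuT^\nu$ of $R$ with $c\in K^\times$ and $u\in\ell^\times$, and call it \emph{small} if its image in $L$ has absolute value less than $1$.

Every nonzero element of $R$ has the form $\mu(1+h)$, where $\mu$ is a term and $h$ is a finite sum of small terms. To see this for an element of $K\otimes_k\ell$, write it as $\sum_bc_b\otimes v_b$ with the $v_b$ linearly independent over $k$, divide by a coefficient of largest absolute value, and use $K^\circ=k\oplus K^{\oo}$. A general element is a sum $\sum_\nu a_\nu T^\nu$ over distinct classes of $\Delta$. Its nonzero summands have absolute values in distinct cosets of $|K^\times|$, so one of them dominates. In particular $R\to L$ is injective, and each $a\in\Sigma$ can be written as
\begin{equation}\label{eq:terms}
a=cuT^\nu\,\frac{1+h}{1+h'},
\end{equation}
where $h,h'$ are sums of small terms. If $|a|=1$, then $\nu$ is trivial in $\Delta$, so we can take $\nu=0$ and $|c|=1$. In that case, $a\in L^+$ if and only if $u\in V$.

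Let $\Theta\subset\ell^\times$ be the finite set consisting of the $u_i$ and of the elements of $\ell^\times$ occurring in the terms of the expressions \eqref{eq:terms}. By Hironaka's theorem \cite{Hir64}, the field $k(\Theta)$ has a smooth proper model on which all elements of $\Theta$ define morphisms to $\mathbb{P}^1$, with zeros and poles contained in a strict normal crossings divisor. A small affine neighbourhood $S$ of the centre of $V$ on this model has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\Theta\cap V\subseteq\OO(S)\subseteq V$;
\item there is an \'etale map $(s_1,\dots,s_d)\colon S\to\A^d_k$ such that every element of $\Theta$ is a unit of $\OO(S)$ times a Laurent monomial in the $s_j$.
\end{enumerate}
Take $Z^d$ and $Z^0$ as in Proposition~\ref{prop:collars}. Let $P$ be a product of closed annuli with coordinates $T_i$, $i>e$, whose inner and outer radii strictly enclose $|t_i|$. Then $(Z,Z_0)=(Z^d\times P,Z^0\times P)$ is a collar. Since $|s_j|=1$ in $L$, the inclusion $\OO(S)\subseteq L^+$ and the elements $t_i$ define a morphism $z\colon\mathbf{x}\to(Z,Z_0)$.

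The subring of $R$ generated by $K$, $\OO(S)$, the $s_j^{-1}$ and the $T_i^{\pm1}$ maps to $\OO(Z)$, compatibly with $z$. As $\rho$ tends to $1$ and the annuli shrink, the supremum norm on $Z$ of each term occurring in \eqref{eq:terms} tends to its absolute value in $L$, by (b). We may thus assume that all the small terms which occur are topologically nilpotent on $Z$. The elements $1+h'$ then become units, and we obtain $\psi\colon K[\Sigma]\to\OO(Z)$.

Let $a\in\Sigma$. If $|a|<1$, then the leading term in \eqref{eq:terms} is small, so $\psi(a)\in\OO^+(Z)$. If $|a|=1$, then $\psi(a)$ is $u$ times a unit of $\OO^+(Z)$. It lies in $\OO^+(Z_0)$ by (b), and in $\OO^+(Z)$ when $a\in L^+$ by (a).
\end{proof}

\begin{lemma}\label{lem:closure}
Let $E\subseteq L$ be a uniformisable subfield, and $\widehat E$ be its closure in $L$.
\begin{enumerate}
\item Let $(X,U)$ be a pair with $X$ affinoid. Every morphism $\sigma\colon\mathbf{x}\to(X,U)$ with $\sigma^*\OO(X)\subseteq\widehat E$ factors through a collar $(Z,Z_0)$ with $Z$ affinoid.
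\item The field $\widehat E$ is uniformisable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using Lemma~\ref{lem:retraction}, replace $(X,U)$ by $(X',r^{-1}(U))$. We may then assume that $X$ is open in $\B^N$ and that the coordinates of $\sigma$ lie in $\widehat E$. After shrinking, $X=\{|g_i|\leqslant|g_0|\}$ and $U=\{|h_j|\leqslant|h_0|\}$ are rational subsets of $\B^N$, each defined by polynomials generating the unit ideal of the Tate algebra. Choose $\epsilon\in K^{\oo}\setminus\{0\}$ such that both are stable under translation by $\epsilon\B^N$. Choose $\sigma'\in E^N$ with $\tau=(\sigma-\sigma')/\epsilon\in(L^+)^N$. Then $\sigma'$ is again a morphism $\mathbf{x}\to(X,U)$.

Apply Definition~\ref{def:uniformisable} to the coordinates of $\sigma'$, the elements $g_i(\sigma')/g_0(\sigma')\in L^+$, and the elements $h_j(\sigma')/h_0(\sigma')\in L^\circ$. This gives a collar and a factorisation $\mathbf{x}\xrightarrow{z}(Z,Z_0)\xrightarrow{\varphi}(X,U)$ of $\sigma'$. Then $\sigma$ is the composite of $(z,\tau)$ with
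$$(Z\times\B^N,Z_0\times\B^N)\longrightarrow(X,U),\qquad(y,v)\mapsto\varphi(y)+\epsilon v.$$

(2) Let $\Sigma\subset\widehat E$ be finite. By generic smoothness, we may enlarge $\Sigma$ so that $K[\Sigma]$ is smooth over $K$. In $(\Spec K[\Sigma])^{\mathrm{an}}$, let $X$ be the affinoid defined by $|a|\leqslant1$ for $a\in\Sigma\cap L^+$ and by $|a|\leqslant|\varpi|^{-n}$ for all $a\in\Sigma$, where $n$ is large. Let $U\subseteq X$ be defined by $|a|\leqslant1$ for $a\in\Sigma\cap L^\circ$. Apply (1) to the tautological morphism $\mathbf{x}\to(X,U)$.
\end{proof}

\begin{proposition}\label{prop:uniformisable}
The field $L$ is uniformisable.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a maximal uniformisable subfield $E$ containing the one given by Lemma~\ref{lem:monomial}. It is complete by Lemma~\ref{lem:closure}, and $L/E$ is an immediate extension. Suppose that $t\in L\setminus E$. We reach a contradiction by showing that $E(t)$ is uniformisable.

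Since $L/E$ is immediate, the numbers $|t-a|$, $a\in E$, have no minimum. The discs
$$D_a=\{\alpha\in E^{\mathrm{alg}}:|\alpha-a|\leqslant|t-a|\}$$
are totally ordered by inclusion, and their intersection is empty. Indeed, if $\alpha$ belonged to all of them, then so would its conjugates over $E$. As nonzero integers have absolute value $1$, so would the mean $b\in E$ of these conjugates, and $|t-b|$ would be minimal.

Let $g\in E[T]$ be nonzero. Choose $a$ such that $g$ has no root in $D_a$, and choose $a',b\in E$ with $|t-a'|<|t-a|=|b|$. Put $\tau=(t-a')/b\in L^{\oo}$. Every root $\alpha$ of $g$ satisfies $|\alpha-a'|>|b|$, so
$$g(t)=g(a')\Big(1+\sum_{i\geqslant1}c_i\tau^i\Big),\qquad c_i\in E^{\oo}.$$
In particular $t$ is transcendental over $E$. One choice of $\tau$ works for any finite set of polynomials. Hence, given a finite subset $\Sigma\subset E(t)$, we can write each of its elements as
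$$c\,\frac{1+\sum_ic_i\tau^i}{1+\sum_id_i\tau^i},\qquad c\in E,\quad c_i,d_i\in E^{\oo}.$$
Such an element lies in $L^+$ (resp.\ $L^\circ$) if and only if $c$ does. Choose $(Z,Z_0)$, $z$ and $\psi$ for the finite set of all the $c,c_i,d_i$, with $\psi(c_i)$ and $\psi(d_i)$ topologically nilpotent. Sending $\tau$ to the coordinate of $\B^1$ defines a homomorphism $K[\Sigma]\to\OO(Z\times\B^1)$. Together with the collar $(Z\times\B^1,Z_0\times\B^1)$ and the point $(z,\tau)$, it satisfies the conditions of Definition~\ref{def:uniformisable}.
\end{proof}

\begin{theorem}[Presentation lemma]\label{thm:presentation}
Let $(X,U)$ be a pair and $x\in X$ be a point with $x^\circ\in U$. Then there is a pair $(Y,Y_0)$ of open subspaces of $(X,U)$, with $x\in Y$ and $x^\circ\in Y_0$, such that $(Y,Y_0)\to(X,U)$ factors through a collar.
\end{theorem}

\begin{proof}
We may assume that $X$ is affinoid. With the notation of Lemma~\ref{lem:retraction}, the statement for $(X',r^{-1}(U))$ implies the statement for $(X,U)$: intersect $(Y,Y_0)$ with $X$ and compose with $r$. We may therefore assume that $X$ is open in $\B^N$. Fix $\epsilon$ such that $X$ and $U$ are stable under translation by $\epsilon\B^N$.

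Take $(L,L^+)=(\HH(x),\HH(x)^+)$. By Proposition~\ref{prop:uniformisable} and Lemma~\ref{lem:closure}\,(1), the canonical morphism $\sigma\colon\mathbf{x}\to(X,U)$ factors as $\varphi\circ z$ through a collar $(Z,Z_0)$ with $Z$ affinoid. Embed $Z$ in some $\B^{n}$, and let $r\colon Z'\to Z$ be a retraction as in Lemma~\ref{lem:retraction}. Consider the quasi-compact open subspaces of $\B^{N+n}$ given by
$$\Omega=\{(y,v)\in X\times Z':y-\varphi(r(v))\in\epsilon\B^N\},\qquad\Omega_0=\Omega\cap\big(X\times r^{-1}(Z_0)\big).$$
Then $(\sigma,z)$ is a morphism $\mathbf{x}\to(\Omega,\Omega_0)$. The opens $\Omega$ and $\Omega_0$ are stable under small translations, and $\OO_{X,x}$ has dense image in $L$. Approximating the coordinates of $z$, we thus find a quasi-compact open neighbourhood $Y$ of $x$ and a morphism $g\colon Y\to Z'$ whose graph lies in $\Omega$ and sends $x^\circ$ into $\Omega_0$. Let $Y_0\subseteq Y$ be the preimage of $\Omega_0$. The inclusion of $Y$ in $X$ is the composite of the morphisms of pairs
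$$(Y,Y_0)\longrightarrow(Z\times\B^N,Z_0\times\B^N)\longrightarrow(X,U)$$
given by $y\mapsto\big(rg(y),\,\epsilon^{-1}(y-\varphi rg(y))\big)$ and by $(v,\tau)\mapsto\varphi(v)+\epsilon\tau$.
\end{proof}

\section{Overconvergent sheaves}\label{sec:overconvergent}

Here $K$ is an arbitrary non-archimedean field. We show that overconvergent sheaves satisfy Nisnevich descent (Proposition~\ref{prop:descent}), and that their $\B^1$-invariance is preserved by truncation (Proposition~\ref{prop:truncation}). For abelian sheaves, overconvergence and the associated base change theorems are classical \cite{vdP82,dJvdP96,Hub96}. Reducing homotopy invariance to discs over fields is also a basic technique of \cite{Sch24}. We give proofs in the form that we need.

Unless stated otherwise, sheaves, truncations and cohomology in this section refer to the analytic topology. We use the following facts about a spectral space $T$ of finite Krull dimension $d$.
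\begin{enumerate}[label=(S\arabic*)]
\item The $\infty$-topos of sheaves on $T$ has homotopy dimension at most $d$ \cite[Theorem~3.12]{CM21}. Consequently, Postnikov towers converge, equivalences are detected on stalks, cohomology vanishes in degrees greater than $d$, and global sections take $n$-connective maps to $(n-d)$-connective maps \cite[\S7.2]{Lur09}.
\item The sections of a sheaf over a cofiltered intersection of quasi-compact opens are the colimit of its sections over these opens. This holds because the sheaf condition on the lattice of quasi-compact opens only involves finite limits.
\end{enumerate}

Recall that a sheaf $\sF$ on $X\in\Sm_K$, or on $\Sm_K$, is overconvergent if $\sF_x\to\sF_{x^\circ}$ is an equivalence for every point $x$. It is then constant along every chain of generisations. Overconvergence is preserved by finite limits, filtered colimits, truncations, homotopy sheaves and Eilenberg--MacLane objects, since these are computed on stalks. By (S1), a map of overconvergent sheaves is an equivalence as soon as it is one at the points of rank one.

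\begin{lemma}\label{lem:pushforward}
Let $\sF$ be an overconvergent sheaf on $W\in\Sm_K$.
\begin{enumerate}
\item Let $T\subseteq W$ be an intersection of quasi-compact opens, and $j\colon T_0\to T$ be a quasi-compact open. The stalk of $j_*j^*\sF$ at $w\in T$ is $\sF_w$ if $w^\circ\in T_0$, and is the final object otherwise.
\item For every morphism $g\colon W\to X$ in $\Sm_K$, the sheaf $g_*\sF$ is overconvergent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S2), this stalk is the space of sections of $\sF$ over the generisations of $w$ which lie in $T_0$. This set is empty if $w^\circ\notin T_0$. Otherwise it is a finite chain with a closed point $w'$, and the sections are $\sF_{w'}\simeq\sF_w$.

(2) Given $x\in X$, let $T$ be the preimage of the set of generisations of $x$, and let $T_0=g^{-1}(x^\circ)$. By (S2), the map $(g_*\sF)_x\to(g_*\sF)_{x^\circ}$ is the restriction $\Gamma(T,\sF)\to\Gamma(T_0,\sF)$. Every $w\in T$ satisfies $w^\circ\in T_0$, so $\sF|_T\to j_*j^*\sF$ is an equivalence by (1) and (S1).
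\end{proof}

\begin{lemma}\label{lem:split}
A Nisnevich cover of $X\in\Sm_K$ has a section over an open neighbourhood of each point $x$ of rank one.
\end{lemma}

\begin{proof}
It suffices to treat the generic fibre of a Nisnevich cover of a formal model $\mathfrak{X}$. Let $\xi\in\mathfrak{X}$ be the specialisation of $x$. After shrinking $\mathfrak{X}$ around $\xi$, the cover has a section over the reduced closure of $\xi$, which is cut out by $K^{\oo}$ and finitely many functions $f_i$. Since $x$ has rank one, the inequalities $|f_i(x)|<1$ imply that the $f_i$ are topologically nilpotent on an affinoid neighbourhood $Y$ of $x$. The ring $\OO^+(Y)$ is henselian along its ideal of topologically nilpotent elements, so the section lifts to $Y$.
\end{proof}

\begin{proposition}\label{prop:descent}
Every overconvergent sheaf $\sF$ of spaces or of spectra on $\Sm_K$ is a Nisnevich sheaf. Its analytic and Nisnevich truncations agree, and so do its analytic and Nisnevich homotopy sheaves.
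\end{proposition}

\begin{proof}
It suffices to treat spaces, and by (S1) we may assume that $\sF$ is truncated. Let $W\to X$ be the disjoint union of a finite Nisnevich cover, and $g_\bullet\colon W^\bullet\to X$ be its \v{C}ech nerve. The sheaf $\mathrm{Tot}\,(g_\bullet)_*\sF$ on $X$ is overconvergent by Lemma~\ref{lem:pushforward}, because this totalisation of uniformly truncated sheaves is a finite limit. The map $\sF|_X\to\mathrm{Tot}\,(g_\bullet)_*\sF$ is an equivalence near each point of rank one by Lemma~\ref{lem:split}, hence is an equivalence.

The analytic truncations and homotopy sheaves of $\sF$ are overconvergent, so they are Nisnevich sheaves as well. The last assertion follows, since Nisnevich sheafification commutes with these operations.
\end{proof}

For a point $x\in X$ of rank one, let $\B^1_x$ be the fibre of $X\times\B^1\to X$ over $x$. It is homeomorphic to the closed unit disc over $\HH(x)$, which is a spectral space of Krull dimension one.

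\begin{lemma}\label{lem:criterion}
An overconvergent sheaf $\sF$ on $\Sm_K$ is $\B^1$-invariant if and only if $\sF_x\to\Gamma(\B^1_x,\sF)$ is an equivalence for every point $x$ of rank one. In particular, an overconvergent abelian sheaf $\sM$ is strictly $\B^1$-invariant if and only if, for all such $x$,
$$\sM_x\xrightarrow{\ \sim\ }\rH^0(\B^1_x,\sM)\qquad\text{and}\qquad\rH^1(\B^1_x,\sM)=0.$$
\end{lemma}

\begin{proof}
Let $p\colon X\times\B^1\to X$ be the projection. By Lemma~\ref{lem:pushforward}, $\sF|_X\to p_*(\sF|_{X\times\B^1})$ is a map of overconvergent sheaves. By (S2), its stalk at a point $x$ of rank one is the map in the statement. For the second assertion, apply the first to the Eilenberg--MacLane objects of $\sM$. These compute Nisnevich cohomology by Proposition~\ref{prop:descent}, and $\B^1_x$ has no cohomology in degrees greater than one.
\end{proof}

\begin{proposition}\label{prop:truncation}
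Let $\sF$ be an overconvergent $\B^1$-invariant sheaf of spaces (resp.\ spectra) on $\Sm_K$. Then $\tau_{\leqslant n}\sF$ is $\B^1$-invariant for every $n\geqslant0$ (resp.\ $n\in\Z$).
\end{proposition}

\begin{proof}
The case of spectra follows from that of spaces, applied to $\Omega^\infty\Sigma^m\sF$ for all large $m$. Let $x$ be a point of rank one. The map $\sF\to\tau_{\leqslant n}\sF$ is $(n+1)$-connective, so by (S1) the map
$$\sF_x\simeq\Gamma(\B^1_x,\sF)\longrightarrow\Gamma(\B^1_x,\tau_{\leqslant n}\sF)$$
is $n$-connective. Its target is $n$-truncated. Hence the map $(\tau_{\leqslant n}\sF)_x\to\Gamma(\B^1_x,\tau_{\leqslant n}\sF)$ is surjective on $\pi_0$ and on all homotopy groups. It also has a retraction, given by the zero section. It is therefore an equivalence, and we conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Proof of the connectivity theorems}\label{sec:connectivity}

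We now combine the presentation lemma with the results of Section~\ref{sec:overconvergent} to prove Theorems~\ref{intro:connectivity}, \ref{intro:strict} and~\ref{intro:overconvergence}. The field $K$ again has residue characteristic zero. For a pointed motivic space $\sF$, let $\sF^0\subseteq\sF$ be the subsheaf of sections which are, locally for the analytic topology, in the component of the base point.

\begin{theorem}[Overconvergence]\label{thm:overconvergence}
Let $\sF$ be a pointed motivic space.
\begin{enumerate}
\item For every point $x$, the fibre of $\sF_x\to\sF_{x^\circ}$ over the base point is contractible.
\item The sheaf $\sF^0$ is an overconvergent motivic space. It is the component of the base point of $\sF$ for the Nisnevich topology.
\item A $\B^1$-invariant analytic sheaf of spectra is a Nisnevich sheaf if and only if it is overconvergent.
\end{enumerate}
\end{theorem}

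\begin{proof}
(1) The fibre is the filtered colimit of the spaces $\mathrm{Map}_*(Y/Y_0,\sF)$, over the pairs $(Y,Y_0)$ of open subspaces with $x\in Y$ and $x^\circ\in Y_0$. By Theorem~\ref{thm:presentation}, each of these spaces maps to a later one through $\mathrm{Map}_*(Z/Z_0,\sF)$ for a collar $(Z,Z_0)$. The latter space is contractible, hence so is the colimit.

(2) By (1), the map $\sF_x\to\sF_{x^\circ}$ is bijective on $\pi_i$ at the base point for $i\geqslant1$. So $\sF^0$ is overconvergent, and it is a Nisnevich sheaf by Proposition~\ref{prop:descent}. Being a connected subsheaf which contains the base point, it is the Nisnevich component of that point. Restriction along the zero section, $\sF^0(X\times\B^1)\to\sF^0(X)$, is a monomorphism because $\sF$ is $\B^1$-invariant. It has a section, so it is an equivalence.

(3) If $\sE$ is a $\B^1$-invariant Nisnevich sheaf of spectra, apply (1) to $\Omega^\infty\Sigma^m\sE$ for all $m$. The converse is Proposition~\ref{prop:descent}.
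\end{proof}

\begin{theorem}\label{thm:strict}
\leavevmode
\begin{enumerate}
\item Every strongly $\B^1$-invariant abelian sheaf $\sM$ is overconvergent and strictly $\B^1$-invariant. Moreover $\rH^*_{\mathrm{an}}(X,\sM)\cong\rH^*_{\mathrm{Nis}}(X,\sM)$ for all $X\in\Sm_K$.
\item For a pointed motivic space $\sF$, the Nisnevich sheaf $\pi_1\sF$ is strongly $\B^1$-invariant, and $\pi_n\sF$ is strictly $\B^1$-invariant for $n\geqslant2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The hypothesis says that the Nisnevich Eilenberg--MacLane space $\mathrm{K}(\sM,1)$ is motivic. It is connected, hence overconvergent by Theorem~\ref{thm:overconvergence}\,(2). So $\sM$ is overconvergent, and its two cohomologies agree by Proposition~\ref{prop:descent}. The first assertion of Lemma~\ref{lem:criterion}, applied to $\mathrm{K}(\sM,1)$, gives exactly the two conditions in its second assertion. Hence $\sM$ is strictly $\B^1$-invariant.

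(2) By Theorem~\ref{thm:overconvergence}\,(2) and Propositions~\ref{prop:descent} and~\ref{prop:truncation}, the Nisnevich truncations $\tau_{\leqslant n}\sF^0$ are motivic spaces. For $n=1$, this says that the classifying space of $\pi_1\sF$ is motivic. For $n\geqslant2$, the fibre $\mathrm{K}(\pi_n\sF,n)$ of $\tau_{\leqslant n}\sF^0\to\tau_{\leqslant n-1}\sF^0$ is motivic. So is its iterated loop space $\mathrm{K}(\pi_n\sF,1)$, and (1) applies.
\end{proof}

\begin{theorem}[Connectivity]\label{thm:connectivity}
The functor $\Lmot$ preserves $n$-connected Nisnevich sheaves of spaces for every $n\geqslant0$, and it preserves connective Nisnevich sheaves of spectra.
\end{theorem}

\begin{proof}
Let $\sF$ be an $n$-connected sheaf of spaces, and put $\mathscr{G}=\Lmot\sF$. Every cover of $\Spa(K,K^\circ)$ splits, so we can choose a base point of $\sF$. The map $\sF\to\mathscr{G}$ factors through $\mathscr{G}^0$, which is motivic. By the universal property of $\Lmot$, the identity of $\mathscr{G}$ also factors through $\mathscr{G}^0$. Thus $\mathscr{G}=\mathscr{G}^0$ is connected and overconvergent.

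By Propositions~\ref{prop:descent} and~\ref{prop:truncation}, the Nisnevich truncation $\tau_{\leqslant n}\mathscr{G}$ is motivic. The composite $\sF\to\mathscr{G}\to\tau_{\leqslant n}\mathscr{G}$ is constant because $\sF$ is $n$-connected. By the universal property again, $\mathscr{G}\to\tau_{\leqslant n}\mathscr{G}$ is constant. Hence $\tau_{\leqslant n}\mathscr{G}$ is contractible.

Similarly, let $\sE$ be a connective sheaf of spectra. Then $\tau_{\leqslant-1}\Lmot\sE$ is $\B^1$-invariant, by Theorem~\ref{thm:overconvergence}\,(3) and Propositions~\ref{prop:descent} and~\ref{prop:truncation}. The map from $\sE$ to this sheaf is zero. Hence so is the map from $\Lmot\sE$, and $\tau_{\leqslant-1}\Lmot\sE=0$.
\end{proof}

Let $\mathbb{G}=\{|T|=1\}\subset\B^1$ be the unit circle, pointed at $1$. The $\infty$-category $\mathrm{RigSH}(K)$ consists of the sequences $(\sE_n)_{n\geqslant0}$ in $\mathrm{RigSH}^{S^1}(K)$ equipped with equivalences $\sE_n\simeq\Omega_{\mathbb{G}}\sE_{n+1}$.

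\begin{corollary}[Homotopy $t$-structures]\label{cor:tstructure}
Truncation of Nisnevich sheaves defines a $t$-structure on $\mathrm{RigSH}^{S^1}(K)$, whose heart is the category of strictly $\B^1$-invariant sheaves. The functor $\Omega_{\mathbb{G}}$ is $t$-exact, and levelwise truncation defines a $t$-structure on $\mathrm{RigSH}(K)$. In both categories, the suspension spectra of the objects of $\Sm_K$ are connective.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:overconvergence}\,(3) and Propositions~\ref{prop:descent} and~\ref{prop:truncation}, the subcategory $\mathrm{RigSH}^{S^1}(K)$ of Nisnevich sheaves of spectra is stable under truncation. This proves the first sentence.

The functor $\Omega_{\mathbb{G}}$ is left $t$-exact. Right $t$-exactness can be checked at the points $x$ of rank one. Let $j\colon\mathbb{G}_x\to\B^1_x$ be the unit circle in the fibre over $x$. Since $\mathbb{G}_x$ has dimension one, it suffices to show that $\rH^1(\mathbb{G}_x,\sM)=0$ for every strictly $\B^1$-invariant sheaf $\sM$. By Lemma~\ref{lem:pushforward}\,(1), the complex $Rj_*j^*\sM$ is concentrated in degree zero and is a quotient of $\sM$. As $\B^1_x$ has cohomological dimension at most one, $\rH^1(\mathbb{G}_x,\sM)$ is a quotient of $\rH^1(\B^1_x,\sM)=0$.

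Finally, $\Lmot\Sigma^\infty X_+$ is connective by Theorem~\ref{thm:connectivity}. By Theorem~\ref{thm:overconvergence}\,(3), filtered colimits in $\mathrm{RigSH}^{S^1}(K)$ are computed in presheaves. They therefore commute with $\Omega_{\mathbb{G}}$ and preserve connective objects. The $n$-th level of the $\mathbb{G}$-suspension spectrum of $X$ is thus the colimit over $m$ of the connective objects $\Omega_{\mathbb{G}}^m\Lmot\Sigma^\infty(\mathbb{G}^{\wedge(n+m)}\wedge X_+)$.
\end{proof}

\section{Failure of Gersten's injectivity in positive residue characteristic}\label{sec:failure}

It remains to prove Theorem~\ref{intro:failure}. The counterexample comes from a form of the closed disc which has no rational point. We detect it with the analytic sheaf $\sR=\OO^\times/(1+\OO^{\oo})$, where $\OO^{\oo}$ is the sheaf of topologically nilpotent functions. The following property of $\sR$ is essentially due to van der Put \cite{vdP82}, and is also central to \cite{Sch24}.

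\begin{lemma}\label{lem:RV}
Over any non-archimedean field, $\sR$ is a strictly $\B^1$-invariant Nisnevich sheaf.
\end{lemma}

\begin{proof}
The stalk of $\sR$ at $w$ is $\HH(w)^\times/(1+\HH(w)^{\oo})$, so $\sR$ is overconvergent. By Lemma~\ref{lem:criterion}, it suffices to compute its cohomology on the disc $\B^1_L$ over a non-archimedean field $L$. The group $\rH^1(\B^1_L,\sR)$ is a quotient of $\mathrm{Pic}(L\langle T\rangle)=0$, for dimension reasons.

It remains to see that every global section $\sigma$ is constant. Extension of scalars is injective on stalks, so we may assume that $L$ is algebraically closed. Then $\sigma$ is represented by rational functions on the members of a finite cover by connected affinoids. Each of these affinoids is the complement in $\mathbb{P}^1$ of finitely many disjoint open discs, called its holes \cite[Chapter~2]{FvdP04}.

Suppose that $g_1$ and $g_2$ represent $\sigma$ on two such affinoids $U_1$ and $U_2$ which meet. Their union and intersection are connected affinoids, and each hole of $U_1\cap U_2$ is a hole of $U_1$ or of $U_2$. Choose a coordinate $T$ with $\infty\in U_1\cap U_2$, and normalise $g=g_1/g_2$ so that $g(\infty)=1$. The reduction of $g$ at the boundary point of a hole $H$ of $U_1\cap U_2$ is $1$, so $g$ has as many zeros as poles in $H$. Hence $\prod_{a\in H}(T-a)^{\mathrm{ord}_ag}$ is a section of $1+\OO^{\oo}$ outside $H$. Grouping these factors gives $g=h_1h_2$ with $h_i\in1+\OO^{\oo}(U_i)$, and $g_1/h_1=g_2h_2$ represents $\sigma$ on $U_1\cup U_2$. By induction, $\sigma$ is represented by a unit of $L\langle T\rangle$, which is constant modulo $1+\OO^{\oo}$.
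\end{proof}

\begin{theorem}\label{thm:failure}
Let $K$ be a complete discretely valued field with uniformiser $\pi$ and residue characteristic $p>0$. Let $c=|\pi|^{3/2}$ and $D=\{|T^p-\pi|\leqslant c\}\subset\B^1$. Let $\sE\in\mathrm{RigSH}^{S^1}(K)$ be the cofibre of $\Lmot\Sigma^\infty D_+\to\Lmot\mathbb{S}$. Then there is a point $x\in\B^1$ such that $\pi_0(\sE_x)\to\pi_0(\sE_{x^\circ})$ is not injective.
\end{theorem}

\begin{proof}
The unit of $\mathbb{S}$ defines a class $e\in\pi_0\sE(\B^1)$ which vanishes on $D$. Suppose that all the maps $\pi_0(\sE_x)\to\pi_0(\sE_{x^\circ})$ are injective. Then the germ of $e$ vanishes at every point of
$$\{x:x^\circ\in D\}=\bigcap_{c'>c}\{|T^p-\pi|\leqslant c'\}.$$
The locus where the germ vanishes is open. By compactness of the constructible topology, it contains $D'=\{|T^p-\pi|\leqslant c'\}$ for some $c'$ with $c<c'<|\pi|$.

Normalise the valuation by $v(\pi)=1$. Choose integers $j$ and $N\geqslant1$, with $N$ prime to $p$, such that $c<|\pi|^{j/N+1/p}\leqslant c'$. Let $K_N=K(\pi^{1/N})$, and choose $b\in K_N$ with $v(b)=j/N$. Note that $j/N>1-1/p$. Let $y$ be a root of $Y^p-bY-\pi$, and put $L=K_N(y)$. This is a finite separable extension of $K$, and $v(y)=1/p$. Since $[L:K_N]\leqslant p$, the value group of $L$ is $\frac1{pN}\Z$. The element $\alpha=y^p-\pi=by$ has valuation $(pj+N)/(pN)$, which is not divisible by $p$ in this group. Thus the class of $\alpha$ in $\sR(L)/p$ is nonzero.

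On the other hand, $|T|^p=|\pi|$ on $D_L=D\times\Spa(L,L^\circ)$. The polynomial $(y-T)^p-(y^p-T^p)$ is $p$ times an integral homogeneous polynomial of degree $p$ in $y$ and $T$. Therefore
$$|(y-T)^p-\alpha|\leqslant\max(|p\pi|,c)=c<|\alpha|$$
on $D_L$, so $\alpha$ is divisible by $p$ in $\sR(D_L)$. By Lemma~\ref{lem:RV}, the cofibre $\sE'$ of $p$ on the Eilenberg--MacLane spectrum of $\sR$ belongs to $\mathrm{RigSH}^{S^1}(K)$. We have shown that $\pi_0\sE'(L)\to\pi_0\sE'(D_L)$ is not injective.

However, $y$ is an $L$-point of $D'$, so $e$ vanishes on $\Spa(L,L^\circ)$. This means that the map $\Lmot\Sigma^\infty\Spa(L,L^\circ)_+\to\Lmot\mathbb{S}$ lifts to $\Lmot\Sigma^\infty D_+$. Combining this lift with the diagonal of $\Spa(L,L^\circ)$ gives a section of
$$\Lmot\Sigma^\infty(D_L)_+\longrightarrow\Lmot\Sigma^\infty\Spa(L,L^\circ)_+.$$
So $\pi_0\sE'(L)\to\pi_0\sE'(D_L)$ is injective, a contradiction.
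\end{proof}

\end{document}
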